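\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Large gaps between zeta zeros: a short proof]
{Large gaps between the zeros of the Riemann zeta function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof that, on the Riemann hypothesis, the distance
between consecutive zeros of the zeta function exceeds $3.2$ times its average
infinitely often. This contains Ng's bound $2.9125$, which assumed the
generalized Riemann hypothesis. We weight the zeros by a sum over reduced
fractions, an idea of Durkan and Pearce-Crump. The explicit formula and
Mertens' estimate then reduce the problem to a cubic inequality that is checked
by hand.
\end{abstract}

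\maketitle

\section{Introduction}

Assume the Riemann hypothesis (RH), and let $\gamma_1\le\gamma_2\le\cdots$ be
the positive ordinates of the zeros of $\zeta(s)$, listed with multiplicity.
Asymptotically $(T/2\pi)\log T$ of them lie below $T$, so the rescaled ordinates
$\hat\gamma_n=\gamma_n\log\gamma_n/2\pi$ are a unit distance apart on average.
Montgomery's work on their pair correlation \cite{Mo} led him to predict that
\[
  \lambda=\limsup_{n\to\infty}\,(\hat\gamma_{n+1}-\hat\gamma_n)
\]
is infinite. The main theorem of Ng's 2005 preprint \cite{Ng} is that
$\lambda>2.9125$ under the generalized Riemann hypothesis (GRH), and the
published version has $\lambda>3$. The purpose of this article is to give a
simple proof of the following statement, which contains both.

\begin{theorem}
On RH we have $\lambda>3.2$.
\end{theorem}

The inequality $\lambda>1$ goes back to Selberg \cite{Se}. Large numerical
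values have come from two methods. One is based on Wirtinger's inequality. It
gave $2.63$ in the work of Hall \cite{Ha} and, with a twisted fourth moment of
$\zeta(s)$, it gave $3.18$ in the work of Bui and Milinovich \cite{BM}. The
other, which we follow, is due to Mueller \cite{Mu} and to Montgomery and
Odlyzko \cite{MO}. Given a weight $H:\R\to[0,\infty)$ and $h>0$, put
\begin{equation}
  \M_1=\int_{T/2}^{3T/2}H(t)\,dt\ ,\qquad
  \M_2=\sum_{\gamma}\int_{-h}^{h}H(\gamma+\alpha)\,d\alpha\ ,
  \label{eq:M}
\end{equation}
where $\gamma$ runs with multiplicity over the ordinates of all non-trivial
zeros. If $\M_2<\M_1$, then the intervals $[\gamma-h,\gamma+h]$ cannot cover
$[T/2,3T/2]$, and some gap is longer than $2h$.

Mueller obtained $\lambda>1.9$ in this way, and Montgomery and Odlyzko obtained
$1.9799$. Weights $|A|^2$, with $A$ a Dirichlet polynomial whose coefficients
are built from divisor functions, gave $2.337$ in \cite{CGG0} and $2.69$ in
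\cite{BMN}. Ng used weights $|\zeta A|^2$, following Conrey, Ghosh, and Gonek
\cite{CGG}. In that case $\M_2$ is a difficult discrete moment, whose evaluation
involves Dirichlet $L$-functions and occupies most of \cite{Ng}. This approach
later gave $3.072$ on GRH \cite{FW} and $2.9$ on RH \cite{Bu}.

The closest work to ours is that of Durkan and Pearce-Crump \cite{DP}, who
proved $\lambda>3.63846723$ on RH. They replaced the Dirichlet polynomial by a
symmetric sum over reduced fractions $m/n$. Each prime then contributes twice,
since it may either enter the numerator or leave the denominator. We use this
idea, and our constant is weaker than theirs. Our contribution is a much
lighter proof.

Here is our weight. Fix $0<\eta<1/2$, let $T$ be large, and set $y=T^{\eta}$ and
$U=2y^2$. Let $\F$ be the set of fractions $m/n$ with $m,n$ positive integers,
$m,n\le y$, and $mn$ squarefree. Define
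\begin{equation}
  \ell(m)=\frac{\log(y/m)}{\log y}\ ,\qquad
  a(m/n)=\frac{d(mn)}{\sqrt{mn}}\,\ell(m)\ell(n)\quad(m/n\in\F)\ ,
  \label{eq:a}
\end{equation}
where $d$ is the divisor function, and put $a(q)=0$ for $q\notin\F$. Fix a real,
even, smooth function $\phi$ supported in $[-1/2,1/2]$, scaled so that
\[
  K(z)=\Big(\int_{\R}\phi(u)e^{-izu}\,du\Big)^2
\]
has integral $1$ over $\R$. We take
\begin{equation}
  H(z)=A(z)^2\,K\Big(\frac{z-T}{U}\Big)\ ,\qquad
  A(z)=\sum_{q\in\F}a(q)q^{iz}\ .
  \label{eq:H}
\end{equation}
Since $a(q)=a(1/q)$, the function $A$ is even and is real on $\R$. Thus $H$ is
entire and is non-negative on $\R$.

\begin{theorem}
Assume RH. Fix $c>0$ and $0<\eta<1/2$, let $H$ be given by \eqref{eq:H}, and
let $h=\pi c/(2\log y)$. Then, as $T\to\infty$,
\begin{equation}
  \frac{\M_2}{\M_1}\le\frac{c}{2\eta}-\frac{6c}{7}
  +\frac{5\pi^2c^3}{3024}+o(1)\ .
  \label{eq:thm2}
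\end{equation}
\end{theorem}

In \cite{DP} the mean value is found by shifting a contour from the boundary
values of a logarithm of the completed zeta function. The coefficients there
depend on four auxiliary sums over prime factors, and the proof ends with a
numerical comparison of two quadratic forms. Three things shorten the argument
here.

\begin{enumerate}
\item The Fourier transform of $K$ has compact support. One application of the
explicit formula therefore gives $\M_2$, and every off-diagonal term is exactly
zero.
\item We never find the size of $\M_1$ or $\M_2$, and we need no mean value
theorem for multiplicative functions. Only ratios of certain sums $S_j$ matter,
and the identity $\log m=\sum_{p\mid m}\log p$ for squarefree $m$ gives a
two-term recurrence for them (Lemma 3).
\item The coefficients \eqref{eq:a} are non-negative, and they are efficient
enough to let us replace $\sin x$ by $x-x^3/6$. No machine computation is needed.
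\end{enumerate}

The individual tools are classical. The explicit formula was applied to this
problem in \cite{MO}, and kernels like $K$ are familiar from the large sieve.
Divisor coefficients with a polynomial factor appear in \cite{Ng} and
\cite{BMN}. The identity in (2) is Chebyshev's, and its use on multiplicative
sums is familiar from the work of Wirsing \cite{Wi}. The proof quotes only the
explicit formula, Stirling's formula, and Mertens' estimate. In particular, the
discrete moment formula of \cite{Ng} is neither used nor reproved.

\section{Theorem 2 implies Theorem 1}

Take $c=16/5$. As $\eta\to1/2$, the main term on the right of \eqref{eq:thm2}
tends to
\[
  \frac c7+\frac{5\pi^2c^3}{3024}
  <\frac{16}{35}+\frac{512}{945}=\frac{944}{945}\ ,
\]
where we used $\pi^2<10$. We may therefore fix $\eta<1/2$ so that $\M_2<\M_1$
for all large $T$. For each such $T$, some $t\in[T/2,3T/2]$ lies in none of the
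intervals $[\gamma-h,\gamma+h]$. Hence $\gamma_n<t-h<t+h<\gamma_{n+1}$ for some
$n$, and $n\to\infty$ with $T$. Since $x\log x$ has derivative $1+\log x$,
\[
  \hat\gamma_{n+1}-\hat\gamma_n\ge\frac h\pi\log(t-h)=\frac{c}{2\eta}+o(1)\ .
\]
Thus $\lambda\ge c/(2\eta)>3.2$. \qed

\section{Some notation and definitions}

Implied constants may depend on $c$, $\eta$, and $\phi$. The letter $p$ denotes
a prime, and $\Lambda$ is von Mangoldt's function. We write
\[
  [t]=\frac{\log t}{\log y}\ ,\qquad
  \delta=\frac{\log\log y}{\log y}\ ,\qquad
  \widehat g(\xi)=\int_{\R}g(t)e^{-i\xi t}\,dt\ .
\]
By Fourier inversion, $\widehat K$ is a constant multiple of $\phi*\phi$, so
\begin{equation}
  \widehat K(0)=1\ ,\qquad \widehat K(\xi)=0\quad(|\xi|\ge1)\ .
  \label{eq:Khat}
\end{equation}
Repeated integration by parts gives $K(z)\ll_B(1+|z|)^{-B}$ in the strip
$|\mathrm{Im}\,z|\le1$, for every $B>0$.

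Elements $m/n$ of $\F$ are always written in lowest terms. For integers
$j\ge0$, with the convention $0^0=1$, put
\[
  w(m,n)=\frac{d(mn)^2\ell(n)^2}{mn}\ ,\qquad
  S_j=\sum_{m/n\in\F}w(m,n)\ell(m)^j\ .
\]
In particular $S_2=\sum_q a(q)^2\ge a(1)^2=1$. Given $m/n\in\F$, the symbol
$\sum_p^*$ denotes a sum over the primes $p\le y/m$ with $p\nmid mn$. For these
primes we have $pm/n\in\F$ and $\ell(pm)=\ell(m)-[p]\ge0$. Since $d(pmn)=2d(mn)$,
we also have
\begin{equation}
  w(pm,n)=\frac4p\,w(m,n)\ ,\qquad
  a(m/n)\,a(pm/n)=\frac{2}{\sqrt p}\,w(m,n)\,\ell(m)\big(\ell(m)-[p]\big)\ .
  \label{eq:step}
\end{equation}

\section{Initial manipulations}

This section reduces Theorem 2 to a lower bound for a finite arithmetic sum.
We use the Guinand--Weil explicit formula in the following form; see
\cite[Lemma 1]{GG}.

\begin{lemma}
Assume RH. Let $g$ be entire and real on $\R$, and suppose that
$(1+|z|)^2g(z)$ is bounded in the strip $|\mathrm{Im}\,z|\le1$. Then
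\[
  \sum_\gamma g(\gamma)=g(\tfrac i2)+g(-\tfrac i2)
  +\frac1{2\pi}\int_{\R}g(t)\Omega(t)\,dt
  -\frac1{2\pi}\sum_{k\ge2}\frac{\Lambda(k)}{\sqrt k}
  \big(\widehat g(\log k)+\widehat g(-\log k)\big)\ ,
\]
where
$\Omega(t)=\mathrm{Re}\,\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$.
\end{lemma}

By Stirling's formula, $\Omega(t)=\log(2+|t|)+O(1)$. To apply the lemma we need
two properties of $H$. The first is the exact identity
\begin{equation}
  \widehat H(\pm\log k)=U\sum_{q\in\F}a(q)a(kq)\qquad(k=1,2,3,\dots)\ .
  \label{eq:orth}
\end{equation}
Indeed, writing $A(t)^2=A(-t)A(t)$, we find
\[
  \widehat H(\log k)=U\sum_{q,q'\in\F}a(q)a(q')
  \Big(\frac{kq}{q'}\Big)^{-iT}\widehat K\Big(U\log\frac{kq}{q'}\Big)\ .
\]
The rational number $kq/q'$ has denominator at most $y^2$. Unless it equals $1$,
it differs from $1$ by at least $y^{-2}$, and so
$|\log(kq/q')|\ge\log(1+y^{-2})\ge1/U$. By \eqref{eq:Khat}, only the terms
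$q'=kq$ survive. This proves \eqref{eq:orth} with the plus sign, and complex
conjugation gives the minus sign.

The second property is that $H$ is negligible away from $T$:
\begin{equation}
  H(z)\ll\frac{S_2}{(T+|z|)^2}\qquad
  (|\mathrm{Im}\,z|\le1,\ |z-T|\ge T/3)\ .
  \label{eq:tail}
\end{equation}
To see this, note that $|\F|\le y^2$ and $|q^{iz}|\le y$, so Cauchy's inequality
gives $|A(z)|^2\le y^4S_2\le T^2S_2$. In the stated range
$|z-T|/U\gg(T+|z|)^{1-2\eta}$, and \eqref{eq:tail} follows from the decay of $K$
with $B=4/(1-2\eta)$.

The case $k=1$ of \eqref{eq:orth} says that $\int_\R H(t)\,dt=US_2$. Hence, by
\eqref{eq:tail},
\begin{equation}
  \M_1=(1+o(1))\,US_2\ .
  \label{eq:M1}
\end{equation}
Now let $g(z)=\int_{-h}^hH(z+\alpha)\,d\alpha$. Then $g\ge0$ on $\R$, and
\[
  \M_2=\sum_\gamma g(\gamma)\ ,\qquad
  \widehat g(\xi)=\frac{2\sin h\xi}{\xi}\,\widehat H(\xi)\ ,\qquad
  \int_\R g(t)\,dt=2hUS_2\ .
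\]
The bound \eqref{eq:tail} also holds for $g$ when $|z-T|\ge T/2$. So Lemma 1
applies, and $g(\pm i/2)\ll S_2$. Using this bound for $|t-T|\ge T/2$, and
$\Omega(t)=\log T+O(1)$ for the remaining $t$, we obtain
\[
  \frac1{2\pi}\int_\R g(t)\Omega(t)\,dt
  =\frac h\pi\big(\log T+O(1)\big)US_2+O(S_2)
  =\Big(\frac c{2\eta}+o(1)\Big)US_2\ .
\]
Lemma 1 and \eqref{eq:orth} now give
\begin{equation}
  \frac{\M_2}{US_2}=\frac c{2\eta}-\frac{2I}{\pi S_2}+o(1)\ ,
  \label{eq:M2}
\end{equation}
where
\begin{equation}
  I=\sum_{k\ge2}\frac{\Lambda(k)\sin(h\log k)}{\sqrt k\,\log k}
  \sum_{q\in\F}a(q)a(kq)\ .
  \label{eq:I}
\end{equation}
It remains to bound $I/S_2$ from below. That step is elementary and does not
involve RH.

\section{Lemmas}

Our first lemma evaluates the sums $\sum_p^*$. It rests on Mertens' estimate
$\sum_{p\le x}(\log p)/p=\log x+O(1)$, valid for $x\ge1$.

\begin{lemma}
Uniformly for $m/n\in\F$ and $f\in C^1([0,1])$, we have
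\begin{equation}
  \sum_{p\mid mn}\frac{[p]}p\ll\delta
  \label{eq:div}
\end{equation}
and
\begin{equation}
  \sideset{}{^*}\sum_p\frac{[p]}p\,f([p])=\int_0^{\ell(m)}f(u)\,du
  +O\big(\delta(\|f\|_\infty+\|f'\|_\infty)\big)\ .
  \label{eq:prime}
\end{equation}
\end{lemma}

\begin{proof}
Splitting the primes at $\log y$, we have
\[
  \sum_{p\mid mn}\frac{\log p}p
  \le\sum_{p\le\log y}\frac{\log p}p+\frac{\log mn}{\log y}\ll\log\log y\ ,
\]
which is \eqref{eq:div}. Together with Mertens' estimate, this shows that
\[
  \sum_{p\le y^u,\ p\nmid mn}\frac{[p]}p=u+O(\delta)\qquad(0\le u\le1)\ .
\]
Since $y/m=y^{\ell(m)}$, partial summation gives \eqref{eq:prime}.
\end{proof}

The next lemma compares the sums $S_j$ with one another without evaluating any
of them.

\begin{lemma}
For each fixed $j\ge0$ we have $S_{j+1}/S_j\to(j+1)/(j+5)$ as $T\to\infty$. In
particular,
\begin{equation}
  S_0\ll S_2\ ,\qquad \frac{S_3}{S_2}\to\frac37\ ,\qquad
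  \frac{S_5}{S_2}\to\frac37\cdot\frac48\cdot\frac59=\frac5{42}\ .
  \label{eq:ratios}
\end{equation}
\end{lemma}

\begin{proof}
For squarefree $m$ we have $1-\ell(m)=\sum_{p\mid m}[p]$. Therefore
\[
  S_j-S_{j+1}=\sum_{m/n\in\F}w(m,n)\ell(m)^j\sum_{p\mid m}[p]\ .
\]
Replace $m$ by $pm$, and apply \eqref{eq:step} and then \eqref{eq:prime}. This
gives
\[
  S_j-S_{j+1}=4\sum_{m/n\in\F}w(m,n)
  \sideset{}{^*}\sum_p\frac{[p]}p\big(\ell(m)-[p]\big)^j
  =\frac4{j+1}\,S_{j+1}+O_j(\delta S_0)\ .
\]
Thus $(j+5)S_{j+1}=(j+1)S_j+o(S_0)$. By induction, each $S_j/S_0$ tends to a
positive limit, and consecutive limits have ratio $(j+1)/(j+5)$.
\end{proof}

\section{Proof of Theorem 2}

The exponent of a prime $p$ in an element of $\F$ is $-1$, $0$, or $1$. Hence
only $k=p$ and $k=p^2$ contribute to \eqref{eq:I}. We write $I=I_1+I_2$
accordingly.

\subsection{Estimation of $I_1$}

If $q$ and $pq$ both lie in $\F$, then the exponent of $p$ in $q$ is $0$ or
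$-1$. The involution $q\mapsto1/(pq)$ exchanges these two cases and preserves
$a(q)a(pq)$, so they contribute equally. Put $\theta=\pi c/2$, so that
$h\log p=\theta[p]$. By \eqref{eq:step},
\begin{align*}
  I_1&=2\sum_{m/n\in\F}\ \sideset{}{^*}\sum_p
       \frac{\sin(\theta[p])}{\sqrt p}\,a(m/n)\,a(pm/n)\\
     &=4\sum_{m/n\in\F}w(m,n)\ell(m)\sideset{}{^*}\sum_p
       \frac{\sin(\theta[p])}p\big(\ell(m)-[p]\big)\ .
\end{align*}
All factors other than the sine are non-negative, and $\sin x\ge x-x^3/6$ for
every $x\ge0$. By \eqref{eq:prime}, the last sum over $p$ is therefore at least
\[
  \int_0^{\ell(m)}\Big(\theta-\frac{\theta^3u^2}6\Big)\big(\ell(m)-u\big)\,du
  +O(\delta)
  =\frac{\theta\,\ell(m)^2}2-\frac{\theta^3\ell(m)^4}{72}+O(\delta)\ .
\]
Summing over $m/n$ and using \eqref{eq:ratios}, we get
\begin{equation}
  I_1\ge2\theta S_3-\frac{\theta^3}{18}S_5+O(\delta S_0)
  =\Big(\frac{6\theta}7-\frac{5\theta^3}{756}+o(1)\Big)S_2\ .
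  \label{eq:I1}
\end{equation}

\subsection{Estimation of $I_2$}

If $q$ and $p^2q$ both lie in $\F$, then $p$ divides the denominator of $q$ and
the numerator of $p^2q$. The inequalities $|\sin x|\le|x|$ and
$2a(q)a(p^2q)\le a(q)^2+a(p^2q)^2$, followed by \eqref{eq:div}, give
\begin{equation}
  |I_2|\le\frac\theta2\sum_{m/n\in\F}a(m/n)^2\sum_{p\mid mn}\frac{[p]}p
  \ll\delta S_2\ .
  \label{eq:I2}
\end{equation}

\subsection{The final details}

Since $\theta=\pi c/2$, the estimates \eqref{eq:I1} and \eqref{eq:I2} yield
\[
  \frac{2I}{\pi S_2}\ge\frac{6c}7-\frac{5\pi^2c^3}{3024}+o(1)\ .
\]
Inserting this in \eqref{eq:M2} and using \eqref{eq:M1}, we obtain
\eqref{eq:thm2}. \qed

\end{document}
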